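\documentclass[aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{{\cal O}}
\newcommand{\f}{\tfrac}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Dlr}{\overleftrightarrow{D}}
\allowdisplaybreaks

\begin{document}

\title{Standard Model Effective Field Theory:\\ A Generic Scalar at Two Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We integrate out, at two-loop order, a heavy scalar of arbitrary colour, isospin and hypercharge that couples to the Higgs doublet through the two generic quartic interactions. We obtain a closed formula for the Wilson coefficients of all bosonic dimension-6 operators that contain the Higgs field. It includes the exchange of Higgs, Goldstone and gauge bosons, and the quartic self-interactions of the new scalar, which enter through only two combinations. The logarithms satisfy the known renormalisation group equations, and the constants reproduce existing results for a real singlet and a colour octet. The corrections to the one-loop coefficients are about $25\%$ for colour octets and electroweak septets, and several coefficients that vanish at one loop become nonzero.
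\end{abstract}

\maketitle

\section{Introduction}

The couplings of the Higgs boson agree so far with the standard model (SM), and new particles may well be too heavy to be produced. Their effects are then described by the dimension-6 operators of an effective field theory (EFT)~\cite{Warsaw}. A scalar that couples to SM fields only in pairs generates these operators at one loop. The first correction to such a prediction therefore requires matching at two loops.

Chiang and Huo~\cite{CH}, using the method of Ref.~\cite{HLM}, found the one-loop coefficients for a scalar $\Phi(m,n,Y)$ in any representation of $SU(3)_C\times SU(2)_L\times U(1)_Y$. One-loop matching has since been put in universal form~\cite{UOLEA}, extended to dimension 8~\cite{dim8}, and tabulated for arbitrary scalars and fermions~\cite{SOLD}. At two loops, a functional formalism~\cite{FPT} and the running of the bosonic operators~\cite{Born} are available.

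The two-loop matching results for scalars that we know of are partial. Adhikary, Das and Dey~\cite{ADD} treat a general scalar, but keep only graphs in which every line is heavy. Haisch, Martellini and Stefanek~\cite{HMS} include light lines and determine the coefficients behind the $S$ and $T$ parameters, as well as $C_{H\Box}$, for a real gauge singlet. Also known are the effective potential of a general theory~\cite{Martin}, the QCD corrections to the Higgs-gluon coupling~\cite{BDV,BP}, and the leading corrections to particular observables in doublet models~\cite{IDM}.

In this paper we extend the general formula of Ref.~\cite{CH} to two loops, for every $(m,n,Y)$ and with the full dependence on the quartic and gauge couplings. The result fixes the coefficients of all seven CP-even bosonic Higgs operators of the Warsaw basis. We do not compute operators with fermions or with three field strengths.

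The paper is organised as follows. Section~\ref{sec:eff} defines the model and the operators. Section~\ref{sec:two} derives the two-loop formula, Eqs.~(\ref{eq:main})--(\ref{eq:R}). Section~\ref{sec:check} tests it against the renormalisation group equations (RGEs) and known special cases. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:sum} is a summary.

\section{Effective Operators and Wilson Coefficients\label{sec:eff}}

Write $h=H^\dagger H$ and $J^a=H^\dagger\tau^aH$, with $\tau^a=\sigma^a/2$. The model is
\begin{equation}
{\cal L}\supset|D_\mu\Phi|^2-\Phi^\dagger(M^2+U)\Phi-V_\Phi-\la_Hh^2,\qquad U=\la h+\la'J^at^a .
\end{equation}
Here $D_\mu=\partial_\mu-iA^A_\mu T^A$, and $T^A=(g_sT^\alpha,gt^a,g'Y)$ includes the couplings. We assume a conserved $\Phi$ number. This removes the ``accidental'' terms of Ref.~\cite{CH} and any Yukawa couplings of $\Phi$, which exist only for special representations. Corrections of relative order $m_H^2/M^2$ are dropped.

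The quartic $V_\Phi$ is any invariant one. Contracting two of its legs with a matrix $G$ gives a mass term $\Phi^\dagger{\cal K}(G)\Phi$. By Schur's lemma,
\begin{equation}
{\cal K}(1)=\kappa_0,\qquad{\cal K}(t^a)=\kappa_1t^a .
\end{equation}
For example, $V_\Phi=\f12\la_\Phi(\Phi^\dagger\Phi)^2$ has $\kappa_0=(N+1)\la_\Phi$ and $\kappa_1=\la_\Phi$, where $N=mn$. For a real $Z_2$-odd field, the mass term is $\f12\Phi{\cal K}\Phi$, one sets $Y=\la'=0$, and all Wilson coefficients are halved.

Let $C_m$ be the colour Casimir and $C=(n^2-1)/4$. We abbreviate
\begin{gather}
C_\Phi=g_s^2C_m+g^2C+g'^2Y^2,\qquad g_Z^2=g^2+g'^2,\qquad L=\ln(M^2/\mu^2),\notag\\
q=\f14C\la'^2,\qquad\rho=\la^2+q,\qquad\sigma=\f16g^2g'^2CY\la',\notag\\
u=\f13g^4C,\quad u'=g'^4Y^2,\quad w=\f12(3u+u'),\quad v_1=3g^2u+g'^2u',\quad v_2=g'^2u+g^2u',\notag\\
\alpha_W=\f13C(g^2\la+\f12g'^2Y\la'),\qquad\alpha_B=Y(g'^2Y\la+\f12g^2C\la').
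\end{gather}

\begin{table}[ht]
\begin{tabular}{cl@{\qquad}cl}
\hline\hline
$\cO_6$&$h^3$&$\cO_{GG}$&$g_s^2h\,G^\alpha_{\mu\nu}G^{\alpha\mu\nu}$\\
$\cO_H$&$\f12(\partial_\mu h)^2$&$\cO_{WW}$&$g^2h\,W^a_{\mu\nu}W^{a\mu\nu}$\\
$\cO_T$&$\f12(H^\dagger\Dlr_\mu H)^2$&$\cO_{BB}$&$g'^2h\,B_{\mu\nu}B^{\mu\nu}$\\
$\cO_R$&$h|D_\mu H|^2$&$\cO_{WB}$&$2gg'J^aW^a_{\mu\nu}B^{\mu\nu}$\\
$\cO_D$&$|D^2H|^2$&$\cO_W$&$ig(H^\dagger\tau^a\Dlr_\mu H)D_\nu W^{a\mu\nu}$\\
$\cO_{2W}$&$-\f12g^2(D_\nu W^{a\mu\nu})^2$&$\cO_B$&$\f i2g'(H^\dagger\Dlr_\mu H)\partial_\nu B^{\mu\nu}$\\
$\cO_{2B}$&$-\f12g'^2(\partial_\nu B^{\mu\nu})^2$&&\\
\hline\hline
\end{tabular}
\caption{Off-shell operators. Our $\cO_B$ contains a factor $\f12$, and $\cO_{2W,2B}$ contain the gauge couplings.\label{tab:op}}
\end{table}

We expand the $\overline{\rm MS}$ coefficients of the operators in Table~\ref{tab:op} as
\begin{equation}
c_i=\frac N{M^2}\left[\frac{c_i^{(1)}}{(4\pi)^2}+\frac{c_i^{(2)}}{(4\pi)^4}\right],
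\label{eq:exp}
\end{equation}
in terms of the $\overline{\rm MS}$ parameters of the full theory at the scale $\mu$. The nonzero one-loop terms~\cite{CH,HLM} follow from Eq.~(\ref{eq:a3}) below:
\begin{gather}
c_6^{(1)}=-\f16\la\rho,\quad c_H^{(1)}=\f16\la^2,\quad c_T^{(1)}=\f1{18}q,\quad c_R^{(1)}=\f19q,\quad c_{2W}^{(1)}=\f1{90}C,\quad c_{2B}^{(1)}=\f1{30}Y^2,\notag\\
c_{GG}^{(1)}=\f1{96}C_m\la,\quad c_{WW}^{(1)}=\f1{36}C\la,\quad c_{BB}^{(1)}=\f1{12}Y^2\la,\quad c_{WB}^{(1)}=\f1{36}CY\la'.
\label{eq:one}
\end{gather}

Off-shell coefficients depend on the gauge. The equations of motion reduce them to the gauge-independent ones of the Warsaw basis~\cite{Warsaw}:
\begin{align}
\hat c_T\equiv-\f12C_{HD}&=c_T-\f12g'^2c_B+\f14g'^4c_{2B},\notag\\
\hat c_H\equiv-2C_{H\Box}&=\hat c_T+c_H-c_R-\f32g^2c_W+\f34g^4c_{2W},\notag\\
\hat c_6\equiv C_H&=c_6+2\la_H(c_R+g^2c_W-\f12g^4c_{2W})+4\la_H^2c_D,\notag\\
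(C_{HG},C_{HW},C_{HB},C_{HWB})&=(g_s^2c_{GG},\,g^2c_{WW},\,g'^2c_{BB},\,gg'c_{WB}).
\label{eq:warsaw}
\end{align}
The operators that we omit do not enter these relations. The explicit couplings in Eq.~(\ref{eq:warsaw}) are those of the EFT, whose one-loop thresholds vanish at $\mu=M$.

\section{Two-Loop Matching\label{sec:two}}

\subsection{Graphs and propagators}

We use the background Feynman gauge~\cite{Abbott} in both theories, in $d=4-2\e$ Euclidean dimensions. A term $\gamma\,\cO_i$ in the Euclidean action $\Gamma$ gives $c_i=\gamma$ for $i=H,T,R,2W,2B$, and $c_i=-\gamma$ otherwise.

In the large-mass expansion~\cite{Smirnov}, the region with a hard $\Phi$ loop inside a soft light loop is a one-loop graph of the EFT. The bare EFT action is therefore the fully hard part of the graphs~\cite{FPT}. For a bosonic background there are three topologies. The figure-eight with one light loop is scaleless. The figure-eight with two $\Phi$ loops factorises. The third is a sunset with two $\Phi$ lines, labelled 1 and 2, and one light line, labelled 3. No fermion or ghost line occurs.

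Let $\phi_i$ be the real components of $H$, with $h=\phi^2/2$. Let $\theta^A$ and $I$ represent $-iT_H^A$ and $i$ on them. The fluctuations $\eta_i$ and $a^A_\mu$ change the kinetic operator of $\Phi$ at first order by
\begin{equation}
V_i\eta_i+i\{D_\mu,a^A_\mu T^A\},\qquad V_i=\partial U/\partial\phi_i .
\label{eq:vertex}
\end{equation}
With the gauge-fixing term $\f12(D\cdot a^A+\eta\cdot\theta^A\phi)^2$, their own kinetic operator is $-D^2+{\cal X}$, where
\begin{align}
{\cal X}_{\eta\eta}&\equiv X_\eta=b_0h+b_1\phi\phi^T+b_2(I\phi)(I\phi)^T,&
{\cal X}_{a\eta}&\equiv Z_\mu=-2\theta^AD_\mu\phi,\notag\\
{\cal X}_{aa}&=X_a\delta_{\mu\nu}-2\Om_{\mu\nu},&X_a^{AB}&=H^\dagger\{T_H^A,T_H^B\}H .
\end{align}
Here $b_0=2\la_H+\f12g^2$, $b_1=2\la_H-\f14g^2$ and $b_2=\f14g'^2$. On any line we set $\Om_{\mu\nu}=[D_\mu,D_\nu]=-iF_{\mu\nu}$, $\Om^2=\Om_{\mu\nu}\Om_{\mu\nu}$ and $j_\mu=D_\nu\Om_{\mu\nu}$.

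Following Ref.~\cite{JO}, we write the inverse of $-D^2+m_k^2+X$ on line $k$ as $\int ds\,e^{-sm_k^2}K$, with
\begin{equation}
K=(4\pi s)^{-d/2}e^{-z^2/4s}\sum_ps^pa_p(x,y),\qquad z=x-y .
\end{equation}
In the Fock-Schwinger gauge at $y$ one has $D_\mu=\partial_\mu+\f12z_\nu\Om_{\nu\mu}+\f13z_\nu(z\cdot D)\Om_{\nu\mu}+\dots$ and $a_0=1$. The recursion $(p+z\cdot\partial)a_p=(D^2-X)a_{p-1}$ gives~\cite{Vass}
\begin{align}
a_1&=-X-\f12z\cdot DX-\f16(z\cdot D)^2X+\f16z\cdot j+\f1{12}(z_\nu\Om_{\nu\mu})^2+\dots,\notag\\
a_2&=\f12X^2-\f16D^2X+\f1{12}\Om^2+\dots,\label{eq:a12}\\
\tr a_3(x,x)&\simeq-\tr\!\left[\f16X^3+\f1{12}(DX)^2+\f1{12}X\Om^2+\f1{60}j^2\right].\label{eq:a3}
\end{align}
The dots in Eq.~(\ref{eq:a12}) have dimension above four or vanish on averaging over $z$. In Eq.~(\ref{eq:a3}) we omit total derivatives and $\Om^3$. The one-loop dimension-6 action is $-(4\pi)^{-d/2}\Gamma(1+\e)(M^2)^{-1-\e}\,\tr a_3$, with $X=U$.

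\subsection{Integrals and subtraction}

In a sunset, $z$ is Gaussian with $\langle z_\mu z_\nu\rangle=2s_0\delta_{\mu\nu}$, where $1/s_0=\sum_{k=1}^31/s_k$. What remains is
\begin{equation}
\langle f\rangle=(4\pi)^{-d}\int d^3s\,(s_1s_2+s_1s_3+s_2s_3)^{-d/2}e^{-M^2(s_1+s_2)}f .
\end{equation}
Substitute $s_1=sx$, $s_2=s(1-x)$, $s_0=sx(1-x)y$ and $s_3=s_0/(1-y)$. For $f$ homogeneous of degree two,
\begin{equation}
\langle f\rangle={\cal N}\,\frac{1-\e}{B(1+\e,1+\e)}\int_0^1\!dx\,dy\,\frac{[x(1-x)]^{\e-1}}{(1-y)^\e}f\big|_{s=1},
\quad{\cal N}=\frac{1-\e(1+2L)+O(\e^2)}{(4\pi)^4M^2}.
\end{equation}
For degree three, $M^2\langle f\rangle$ is given by the same expression times $1+2\e$. Every moment is thus a sum of products of Beta functions. Table~\ref{tab:mom} lists those we need, with
\begin{equation}
\xi=\frac1{s_1}-\frac1{s_2},\quad e=\frac1{s_1}+\frac1{s_2}-s_0\xi^2,\quad{\cal A}=es_3^2(s_3+s_0),\quad{\cal B}=\xi^2s_0^2s_3^2 .
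\end{equation}

\begin{table}[ht]
\begin{tabular}{cc|cc||cc|cc}
\hline\hline
$f$&$\langle f\rangle$&$f$&$\langle f\rangle$&$f$&$M^2\langle f\rangle$&$f$&$M^2\langle f\rangle$\\\hline
$s_1^2$&$\f1\e+1$&$s_0s_3$&$-\f1{6\e}-\f5{36}$&$s_1^3$&$\f1\e+\f52$&$s_0s_1^2$&$\f16$\\
$s_1s_2$&$1$&$\xi s_0s_1s_3$&$\f1{6\e}-\f1{36}$&$s_1^2s_2$&$\f12$&$s_0s_1s_2$&$\f1{12}$\\
$s_1s_3$&$-\f1{2\e}$&$es_1s_3^2$&$\f1{2\e}-\f5{12}$&$s_1^2s_3$&$-\f1{3\e}-\f{11}{18}$&$s_0^2s_1$&$\f1{36}$\\
$s_3^2$&$\f1{3\e}-\f29$&$es_3^3$&$-\f3{10\e}+\f{37}{100}$&$s_1s_2s_3$&$-\f1{6\e}-\f7{18}$&$s_0s_1s_3$&$-\f1{12\e}-\f{17}{72}$\\
$s_0^2$&$\f1{18}$&${\cal A}$&$\f1{15\e}+\f{143}{450}$&$s_1s_3^2$&$\f1{6\e}+\f29$&$s_0s_3^2$&$\f1{10\e}+\f{29}{150}$\\
$s_0s_1$&$\f14$&${\cal B}$&$\f2{15\e}-\f7{225}$&$s_3^3$&$-\f1{10\e}-\f7{75}$&$s_0^2s_3$&$-\f1{30\e}-\f{49}{450}$\\
\hline\hline
\end{tabular}
\caption{Moments in units of ${\cal N}$, up to $O(\e)$.\label{tab:mom}}
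\end{table}

The poles are cancelled by the one-loop counterterms of the two theories. Both kinds multiply the $d$-dimensional one-loop coefficients, whose only $\e$ dependence is the common factor $1-\e L+O(\e^2)$. A pole ${\cal N}/\e\propto1/\e-1-2L$ is therefore subtracted with $1/\e-L$. In units of ${\cal N}$, renormalisation amounts to
\begin{equation}
1/\e\ \to\ -(1+L).
\label{eq:rule}
\end{equation}
There is one extra finite term. The mass counterterm $\delta M^2=-3C_\Phi M^2/(16\pi^2\e)$ also acts on $(M^2)^{-\e}$, and this adds $3C_\Phi c_i^{(1)}$ to $c_i^{(2)}$.

The heavy figure-eight, with its own counterterms, is $\f12\tr[G\,{\cal K}(G)]$. Here $G$ is the renormalised tadpole,
\begin{equation}
(4\pi)^2G=M^2(L-1)+LU+a_2/M^2+a_3/M^4+\dots
\end{equation}
The dimension-6 part is proportional to $(L-1)\kappa_0\tr a_3+L\,\tr[{\cal K}(U)a_2]$. Since $\delta\,\tr a_3=-\tr(a_2\,\delta U)$, it contributes
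\begin{equation}
\left[(1-L)\kappa_0+L(\kappa_0\la\partial_\la+\kappa_1\la'\partial_{\la'})\right]c_i^{(1)}
\label{eq:eight}
\end{equation}
to $c_i^{(2)}$. No other combination of self-couplings appears.

\subsection{Higgs exchange}

Regard $V$ as a vector in the tensor product of the three lines. Then $X_1V=UV$, $X_2V=VU$, $X_3=X_\eta$, $\Om_1V=\Om V$ and $\Om_2V=-V\Om$. The graph is $\Gamma=-\f12S_\eta$, with $S_\eta=\langle V^\dagger(x)K_1K_2K_3V(y)\rangle$.

Insert Eq.~(\ref{eq:a12}) and $V(x)=e^{z\cdot D}V(y)$, and average over $z$. The four-derivative term is reduced with
\begin{equation}
D_\mu D^2D_\mu=D_\mu D_\nu D_\mu D_\nu-\f12\Om^2=D^4-\Om^2+j\cdot D .
\label{eq:D4}
\end{equation}
Put $\bar X=\sum_ks_kX_k$, $\Om_{\rm tot}=\sum_k\Om_k$ and $\beta_k=\f13s_0s_k+\f16s_k^2$. After integration by parts,
\begin{align}
S_\eta=\Big\langle&\f12s_0^2|D^2V|^2+V^\dagger\left[\f12\bar X^2+\f12s_3^2Z_\mu^TZ_\mu-\f14s_0^2\Om_{\rm tot}^2\right]V\notag\\
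&+\sum_k\Big[s_0s_kD_\mu V^\dagger X_kD_\mu V-\beta_kV^\dagger(D^2X_k-\f12\Om_k^2)V+\f13s_0(s_k-s_0)D_\mu V^\dagger j_{k\mu}V\Big]\Big\rangle .
\label{eq:Seta}
\end{align}

\subsection{Gauge boson exchange}

Now $X_3=X_a$ and both vertices are $T^A$, which we leave implicit. Let $P=D_1-D_2$ act at $x$, and let $P'$ be the same operator at $y$. By Eq.~(\ref{eq:vertex}) the graph is $\Gamma=-\f12S_a$, with $S_a=\langle K_3^{\mu\nu}P_\mu P'_\nu K_1K_2\rangle$.

The vertex is covariantly constant and is annihilated by $\Om_{\rm tot}$. Up to total derivatives, the dimension-6 terms without $Z$ are therefore $X_kX_lX_r$, $DX_k\cdot DX_l$, $X_k\Om_l^2$, $j_k^2$ and $\Om^3$. The last gives only operators with three field strengths. The ordering in $X\Om^2$ is immaterial, because $[\Om_{\mu\nu},X]=[D_\mu,D_\nu]X$ and $D_\mu j_\mu=0$. The coefficients we need can thus be found with commuting backgrounds.

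For such backgrounds, with all fields at the midpoint, $K$ is the free kernel times a straight Wilson line times $e^E$, where
\begin{equation}
E=-sX-\f s{24}(z\cdot\partial)^2X-\f{s^2}6\partial^2X+\f{s^3}{12}(\partial X)^2+\f{s^2}{12}\Om^2+\f s{12}(z_\nu\Om_{\nu\mu})^2+\f s6z\cdot j+E_j .
\end{equation}
Terms that integrate to zero are omitted. The part $E_j$ has two field strengths and two derivatives, and averages to $(k_0s^3+k_1s^2s_0+k_2ss_0^2)j^2$. Eq.~(\ref{eq:a3}) gives $k_0=-\f1{60}$. The composition law $\int d^dy\,K(s_1;x,y)K(s_2;y,x)=K(s_1+s_2;x,x)$ then gives $k_1=3k_0$ and $k_2=6k_0+\f1{18}$.

The sunset without derivative vertices consequently has the following parts of dimension four and six:
\begin{align}
S_4&=\f12\bar X^2-\sum_k\beta_k(D^2X_k-\f12\Om_k^2),\notag\\
S_6&=-\f16\bar X^3+\sum_k\Big[\f1{12}s_k^3(DX_k)^2-(\f16s_k^2+\f1{12}s_0s_k)DX_k\cdot D\bar X-\f12\beta_k\bar X\Om_k^2\Big]\notag\\
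&\quad-\sum_k\left(\f1{60}s_k^3+\f1{20}s_k^2s_0+\f2{45}s_ks_0^2\right)j_k^2+\f1{18}s_0\sum_{k<l}s_ks_l\,j_k\cdot j_l .
\end{align}
Here $S_4$ is expanded about an end point and is read from Eq.~(\ref{eq:Seta}).

We split $K_3^{\mu\nu}$ into $\delta_{\mu\nu}$ times the scalar kernel of $X_a$, and a remainder. For the first piece, let $Q_k$ be the sum of the covariant derivatives at the two ends of line $k$. Then
\begin{equation}
P\cdot P'=\f12(Q_1-Q_2)^2-\f12P^2-\f12P'^2 .
\end{equation}
Integration by parts gives $\sum_kQ_k=0$ and $P^2=2D_1^2+2D_2^2-D_3^2$. Each $D_k^2$ gives $m_k^2+X_k$ minus a contact term, and the contact terms of the heavy lines are scaleless. Hence
\begin{equation}
S_a=\Big\langle-4M^2S_6+(X_3-2X_1-2X_2)S_4-2Q_1\cdot Q_2-\f12(Q_1+Q_2)\cdot Q_3+S_{\rm rem}\Big\rangle-G_1G_2 .
\label{eq:Sa}
\end{equation}
The last term is a product of bare tadpoles. In units of ${\cal N}$ it is
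\begin{equation}
G_1G_2=-(\f1\e+3)(a_3\otimes1+1\otimes a_3)+(\f1\e+1)(a_1\otimes a_2+a_2\otimes a_1).
\end{equation}
Translating the Wilson line and $E$ shows that $Q_\mu$ multiplies $K$ by
\begin{equation}
-s\,\partial_\mu X+z_\nu\left[1+\f1{24}(z\cdot\partial)^2\right]\Om_{\nu\mu}+\f s6\partial_\mu(z\cdot j).
\end{equation}
For $k\ne l$ the average is therefore
\begin{equation}
Q_k\cdot Q_l=s_ks_l\,DX_k\cdot DX_l-2s_0\bar X\,\Om_k\cdot\Om_l-\f13s_0(4s_0+s_k+s_l)\,j_k\cdot j_l .
\end{equation}

The remainder has at least one insertion of $-2\Om_{\mu\nu}$ or $Z_\mu$ on line 3. Define $\bar\Om_k=[1+\f1{24}(z\cdot\partial)^2+\f16s_k\partial^2]\Om_k$. A single insertion gives $2s_3\bar\Om_{3\mu\nu}$. Multiple insertions give, also for noncommuting fields and up to total derivatives,
\begin{equation}
\f12s_3^2{\cal X}^2-\f16s_3^3{\cal X}^3-\f1{24}s_3^2(z\cdot D{\cal X})^2-\f1{12}s_3^3(D{\cal X})^2 .
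\end{equation}
A subscript $-$ will denote line 1 minus line 2. To the order needed, $P_\mu P'_\nu$ multiplies $K_1K_2$ by
\begin{equation}
\f12\left(\f1{s_1}+\f1{s_2}\right)\delta_{\mu\nu}-\f14\xi^2z_\mu z_\nu+\f12(\bar\Om_1+\bar\Om_2)_{\mu\nu}-\f14\xi(z_\mu Q_{-\nu}-z_\nu Q_{-\mu}).
\end{equation}
Contracting, averaging and using the symmetry $s_1\leftrightarrow s_2$, we obtain
\begin{align}
S_{\rm rem}={}&\bar X\left[(s_3+es_3^2)\Om_3^2-2\xi s_0s_3(\Om_1^2-\Om_2^2)\right]+\f13\left[s_3(s_0+s_1+s_3-\xi s_0s_1)+{\cal A}-{\cal B}\right]j_3^2\notag\\
&-\f14es_3^2(s_1X_1+s_2X_2)Z_\mu Z_\mu-\f1{12}es_3^3(Z_\mu X_\eta Z_\mu+2X_3Z_\mu Z_\mu)\notag\\
&-(\f13es_3^3+\f14s_3^2)\Om_{3\mu\nu}Z_\mu Z_\nu-\f1{24}{\cal A}(D_\nu Z_\mu)^2+\f1{24}{\cal B}\left[(D\cdot Z)^2+D_\nu Z_\mu D_\mu Z_\nu\right].
\label{eq:rem}
\end{align}
The second $Z$ in each product is transposed.

\subsection{Mixed exchange}

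The last graph has $iP_\mu T^A$ at $x$, $V_i$ at $y$, and the prefactor $-1$. Its light line is $-s_3(Z_\mu+\f12z\cdot DZ_\mu+\dots)$. By Eq.~(\ref{eq:a12}), $P_\mu$ multiplies the two free heavy kernels by
\begin{multline}
-\f12\xi z_\mu\Big[1-\sum_{k=1,2}s_k\left(X_k+\f12z\cdot DX_k-\f16z\cdot j_k\right)\Big]\\
+\left(-\f12sD_\mu X+\f16sj_\mu+\f12z_\nu\Om_{\nu\mu}+\f13z_\nu(z\cdot D)\Om_{\nu\mu}\right)_- .
\end{multline}
The field-independent term is odd under $s_1\leftrightarrow s_2$ and drops out, so the light line is not needed to higher order. Averaging gives
\begin{align}
\Gamma_{\rm mix}=i\,\tr T^A\Big\langle&\f12s_1s_3(\xi s_0-1)Z\cdot DX_-+\f12\xi s_0s_1s_3(D\cdot Z)X_-\notag\\
&+\f16s_3(s_1-\xi s_0s_1-4s_0)Z\cdot j_-+\f12s_0s_3D_\nu Z_\mu\Om_{-\nu\mu}\Big\rangle^{Ai}V_i .
\label{eq:mix}
\end{align}

\subsection{The general formula}

It remains to take the traces. We use $\tr t^at^b=\f13NC\delta^{ab}$, $t^at^bt^a=(C-1)t^b$, the vanishing of the symmetrised trace of three $t^a$, Eq.~(\ref{eq:D4}), and
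\begin{gather}
V_iV_i=2\rho h+4\la\la'J^at^a,\qquad\phi_iV_i=2U,\qquad(I\phi)_iV_i=0,\notag\\
X_a^{AB}T^AT^B=wh+2g^2g'^2YJ^at^a,\qquad(Z_\mu Z_\nu)^{AB}=8\,{\rm Re}\,D_\mu H^\dagger T_H^AT_H^BD_\nu H,\notag\\
Z_\mu^{Ai}V_i=2iH^\dagger(\la+\la'\tau^at^a)T_H^AD_\mu H+{\rm h.c.}
\end{gather}
The $SU(2)$ Fierz identity gives $J^aJ^a=h^2/4$ and
\begin{gather}
\cO_+\equiv(D_\mu J^a)^2=\cO_R+\f12\cO_T,\qquad\cO_-\equiv-(H^\dagger\tau^a\Dlr_\mu H)^2=\cO_R-\f12\cO_H,\notag\\
\cO_0\equiv4J^aD_\mu H^\dagger\tau^aD_\mu H=\cO_H-\cO_T-\cO_R .
\end{gather}
We also define
\begin{gather}
\Pi_+=2\la^2\cO_H+\f43q\cO_+,\qquad\Pi_-=-2\la^2\cO_T+\f43q\cO_-,\qquad\Pi_0=\la^2\cO_R+\f13q\cO_0,\notag\\
\cO_F=\f14(\cO_{WW}+\cO_{BB})+\f12\cO_{WB},\qquad\cO_j=\cO_W+\cO_B,\notag\\
{\cal F}(x,y)=x\left(\f18C_m\cO_{GG}+\f13C\cO_{WW}+Y^2\cO_{BB}\right)+\f13yCY\cO_{WB},\notag\\
p_H=2v_2+\f12(g^2u+g'^2u')-4\la_Hu,\qquad p_T=-\f32v_2-4\la_Hu',\notag\\
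p_R=4\la_H(5u+u')+8g^2u+2g'^2u'-v_2 .
\end{gather}

Tables~\ref{tab:eta} and~\ref{tab:a} list every term of Eqs.~(\ref{eq:Seta}), (\ref{eq:Sa}) and (\ref{eq:mix}). Each weight follows from Table~\ref{tab:mom}. It includes the prefactor of the graph and, where this is distinct, the mirror term $1\leftrightarrow2$, which has the same trace. Cross terms $\Om_k\cdot\Om_l$ and $j_k\cdot j_l$ have been removed with $\Om_{\rm tot}=0$. The sum of the sunsets is $N{\cal N}\sum(\text{weight})\times(\text{trace}/N)$.

\begin{table}[ht]
\begin{tabular}{ccc}
\hline\hline
Structure&Weight&Trace$/N$\\\hline
$V^\dagger X_1^2V$&$-\f1{2\e}-\f12$&$(2\la^4+\f{16}3\la^2q+\f23q^2)\cO_6$\\
$V^\dagger X_1X_2V$&$-\f12$&$(2\la^4+\f{16}3\la^2q+\f23q^2-\f16\la'^2q)\cO_6$\\
$V^\dagger X_1X_3V$&$\f1{2\e}$&$\la(12\la_H\rho+\f43b_0q)\cO_6$\\
$V^\dagger X_3^2V$&$-\f1{12\e}+\f1{18}$&$[24\la_H^2(3\la^2+q)+\f43b_0^2q]\cO_6$\\
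$V^\dagger Z_\mu^TZ_\mu V$&$-\f1{12\e}+\f1{18}$&$g^2(4\rho\cO_R-\Pi_+)+g'^2\Pi_-$\\
$DV^\dagger X_1DV$&$-\f14$&$\la(2\rho\cO_R+\f43q\cO_0)$\\
$DV^\dagger X_3DV$&$\f1{12\e}+\f5{72}$&$2b_0\rho\cO_R+b_1\Pi_++b_2\Pi_-$\\
$V^\dagger(D^2X_1)V$&$\f1{6\e}+\f14$&$-\la(4\rho\cO_H+\f{16}3q\cO_+)$\\
$V^\dagger(D^2X_3)V$&$-\f1{24}$&$-4b_0\rho\cO_H-2b_1(\Pi_++4\Pi_0)+2b_2\Pi_-$\\
$|D^2V|^2$&$-\f1{72}$&$2\rho\cO_D$\\
$V^\dagger\Om_1^2V$&$-\f1{12\e}-\f18$&$-{\cal F}(2\rho,4\la\la')$\\
$V^\dagger\Om_3^2V$&$\f1{48}$&$-2\rho\cO_F+\f43q\cO_{WB}$\\
$V^\dagger\Om_{\rm tot}^2V$&$\f1{144}$&$-2\rho\cO_F$\\
$DV^\dagger(j_1+j_2)V$&$-\f7{216}$&$\f43q\cO_W$\\
$DV^\dagger j_3V$&$\f1{36\e}+\f7{216}$&$\rho\cO_j-\f43q\cO_W$\\
\hline\hline
\end{tabular}
\caption{Higgs exchange.\label{tab:eta}}
\end{table}

\begin{table}[ht]
\begin{tabular}{ccc}
\hline\hline
Structure&Weight&Trace$/N$\\\hline
$X_1^3$&$\f1{2\e}-\f16$&$C_\Phi\la\rho\,\cO_6$\\
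$X_1^2X_2$&$\f1{2\e}+\f32$&$\la(C_\Phi\rho-\f23g^2q)\cO_6$\\
$X_1^2X_3$&$-\f5{6\e}+\f{13}{18}$&$[w(\la^2+\f13q)+2\la\sigma]\cO_6$\\
$X_1X_2X_3$&$-\f2{3\e}+\f5{18}$&$[w(\la^2+\f13q)+2\la\sigma-\f16g^4q]\cO_6$\\
$X_1X_3^2$&$\f1{2\e}-\f23$&$\f12[g_Z^2(\la w+\sigma)-g'^2u\la]\cO_6$\\
$X_3^3$&$-\f1{20\e}+\f{13}{150}$&$\f18[2g^4u+g_Z^4(u+u')]\cO_6$\\
$(DX_1)^2$&$\f1{12\e}-\f5{36}$&$C_\Phi\Pi_+$\\
$DX_1\cdot DX_2$&$\f1{6\e}+\f{35}{36}$&$C_\Phi\Pi_+-\f43g^2q\cO_+$\\
$DX_1\cdot DX_3$&$-\f1{4\e}$&$2\la w\cO_H+4\sigma\cO_+$\\
$(DX_3)^2$&$\f1{40}$&$\f12v_1\cO_H+v_2\cO_+$\\
$X_1\Om_1^2$&$\f1{4\e}$&$-C_\Phi{\cal F}(\la,\la')$\\
$X_2\Om_1^2$&$-\f1{4\e}+\f12$&$-C_\Phi{\cal F}(\la,\la')+g^2{\cal F}(0,\la')$\\
$X_1\Om_3^2$&$\f16$&$-\la(\f38g_s^2C_m\cO_{GG}+\f23g^2C\cO_{WW})$\\
$X_3\Om_1^2$&$-\f1{4\e}-\f1{24}$&$-{\cal F}(w,2g^2g'^2Y)$\\
$X_3\Om_3^2$&$\f1{20\e}-\f{13}{400}$&$-u\cO_{WW}$\\
$j_1^2$&$-\f1{20\e}+\f{31}{405}$&$C_\Phi(\f23C\cO_{2W}+2Y^2\cO_{2B})$\\
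$j_3^2$&$\f{31}{360\e}-\f{287}{4050}$&$\f43g^2C\cO_{2W}$\\
$X_1Z_\mu Z_\mu$&$\f1{8\e}-\f5{48}$&$4(\la w\cO_R+\sigma\cO_0)$\\
$Z_\mu X_\eta Z_\mu+2X_3Z_\mu Z_\mu$&$-\f1{80\e}+\f{37}{2400}$&$p_H\cO_H+p_T\cO_T+p_R\cO_R$\\
$\Om_{3\mu\nu}Z_\mu Z_\nu$&$-\f1{120\e}+\f{61}{1800}$&$u(4\cO_W-\cO_{WW}-\cO_{WB})$\\
$(D_\nu Z_\mu)^2$&$\f1{720\e}+\f{143}{21600}$&$2w(2\cO_D+2\cO_F-\cO_j)$\\
$(D\cdot Z)^2+D_\nu Z_\mu D_\mu Z_\nu$&$-\f1{360\e}+\f7{10800}$&$2w(4\cO_D+\cO_F-\cO_j)$\\\hline
$Z\cdot DX_-$&$\f1{3\e}-\f1{72}$&$\f83g^2q\cO_+$\\
$(D\cdot Z)X_-$&$\f1{12\e}-\f1{72}$&$-\f43g^2q(\cO_H+\cO_R)$\\
$Z\cdot j_-$&$\f7{72}$&$4(\alpha_W\cO_W+\alpha_B\cO_B)$\\
$D_\nu Z_\mu\Om_{-\nu\mu}$&$-\f1{12\e}-\f5{72}$&$\alpha_W(\cO_{WW}+\cO_{WB})+\alpha_B(\cO_{BB}+\cO_{WB})$\\
\hline\hline
\end{tabular}
\caption{Gauge boson exchange (upper block) and mixed exchange (lower block, where the trace includes the factor $i$). The purely gluonic $j^2$ term is omitted.\label{tab:a}}
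\end{table}

We now sum the rows, apply Eq.~(\ref{eq:rule}), and add Eq.~(\ref{eq:eight}) and the finite term from the mass counterterm. For any $(m,n,Y)$ the result is
\begin{equation}
\boxed{\;c_i^{(2)}=\left[r_iC_\Phi+(1-L)\kappa_0+L(\kappa_0\la\partial_\la+\kappa_1\la'\partial_{\la'})\right]c_i^{(1)}+R_i\;}
\label{eq:main}
\end{equation}
where
\begin{equation}
r_6=5-6L,\quad r_{H,T,R}=10-3L,\quad r_{GG,WW,BB,WB}=9,\quad r_{2W,2B}=\f{286}{27}+3L .
\end{equation}
With $\zeta=\f{2L-1}{12}\rho+\f{6L+5}{24}w$ and $\chi=\f{30L+67}{2400}$, the remaining terms are
\begin{align}
R_6={}&(1-L)(\la^4+\f83\la^2q+\f13q^2)-\f1{12}\la'^2q+(1+L)\la_H\la(6\la^2+\f{22}3q)+g^2\la q\notag\\
&-(3L+5)\left[\la_H^2(2\la^2+\f{22}{27}q)+\f2{27}g^2\la_Hq+\f12w(\la^2+\f13q)+\la\sigma\right]+\f{3L+4}{36}g^4q\notag\\
&+\f{3L+7}{12}\left[g_Z^2(\la w+\sigma)-g'^2u\la\right]-\f{15L+41}{2400}\left[2g^4u+g_Z^4(u+u')\right],\notag\\
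R_H={}&\f{2L-1}3\la^3+\f{2(L-1)}3\la q+\la_H\left(\f{11-6L}{18}\la^2+\f59q\right)-\f{6L+11}{144}(3g^2\la^2+g'^2q+12\sigma)\notag\\
&+\f{3L+5}{27}g^2q+\f{1+L}2\la w+\f1{80}v_1+\chi p_H,\notag\\
R_T={}&\f{4L+1}9\la q-\f{6L+7}{54}\la_Hq-\f{6L+11}{48}g'^2\la^2-\f{54L+155}{144}g^2q+\f{12L+17}{12}\sigma+\f1{80}v_2+\chi p_T,\notag\\
R_R={}&-\f12\la^3+\f{16L-11}{18}\la q+\la_H\left(\f{11-6L}{18}\la^2-\f{30L+5}{54}q\right)+\f{6L+11}{72}(3g^2\la^2+g'^2q-6\la w)\notag\\
&-\f{42L+163}{108}g^2q+\f{18L+23}{12}\sigma+\f1{40}v_2+\chi p_R,\notag\\
R_{GG}={}&\f18C_m\zeta+\f1{16}g_s^2C_m\la,\notag\\
R_{WW}={}&\f13C\zeta+\f1{72}\rho+\f19g^2C\la-\f{6L+1}{72}\alpha_W-\f1{144}w-\f{30L+29}{720}u,\notag\\
R_{BB}={}&Y^2\zeta+\f1{72}\rho-\f{6L+1}{72}\alpha_B-\f1{144}w,\notag\\
R_{WB}={}&CY\left(\f{2L-1}{18}\la\la'-\f{L+3}{12}g^2\la'+\f{6L+5}{36}g^2g'^2Y\right)+\f1{36}\la^2\notag\\
&-\f{6L+1}{72}(\alpha_W+\alpha_B)-\f1{72}w+\f{15L+76}{1800}u,\notag\\
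R_W={}&\f{6L-1}{216}\la^2+\f{29-6L}{648}q-\f7{18}\alpha_W+\f{30L+187}{10800}w-\f{15L+76}{450}u,\notag\\
R_B={}&\f{6L-1}{216}\rho-\f7{18}\alpha_B+\f{30L+187}{10800}w,\notag\\
R_D={}&\f1{36}\rho-\f{10L+29}{600}w,\qquad R_{2W}=-\f{1395L+2543}{12150}g^2C,\qquad R_{2B}=0 .
\label{eq:R}
\end{align}

Two features of the one-loop formula of Ref.~\cite{CH} are lost at this order. The operators $\cO_W$, $\cO_B$ and $\cO_D$ are now generated. In addition, the coefficients no longer separate into those induced by $\la$ and those induced by $\la'$.

\section{RGE Consistency and Known Limits\label{sec:check}}

The anomalous dimensions of the EFT were not used above, so they test the logarithms. No fermion enters our graphs, and we may therefore remove the fermions from both theories for this test. Let a dot denote $(4\pi)^2d/d\ln\mu$, and put $\gamma=\f92g^2+\f32g'^2$. In the full theory,
\begin{align}
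\dot\la&=4\rho+(12\la_H+2\kappa_0-6C_\Phi-\gamma)\la+6w,\qquad\dot{M^2}=(2\kappa_0-6C_\Phi)M^2,\notag\\
\dot\la'&=(8\la+4\la_H+2\kappa_1-6C_\Phi-\gamma)\la'+12g^2g'^2Y .
\end{align}
In the EFT, $\dot g=-\f{43}6g^3$, $\dot g'=\f16g'^3$ and $\dot\la_H=24\la_H^2-2\gamma\la_H+\f38(2g^4+g_Z^4)$. In our notation, the equations of Ref.~\cite{RGE} read
\begin{align}
\dot{\hat c}_T={}&(12\la_H+\f92g^2-\f56g'^2)\hat c_T+\f53g'^2\hat c_H,\notag\\
\dot{\hat c}_H={}&(24\la_H-4g^2-\f43g'^2)\hat c_H+\f{20}3g'^2\hat c_T,\notag\\
\dot{\hat c}_6={}&(108\la_H-3\gamma)\hat c_6+\la_H(80\la_H-\f{20}3g^2)\hat c_H+\left[\f32g_Z^4+12\la_H(g^2-g'^2)-96\la_H^2\right]\hat c_T\notag\\
&+3g^4(12\la_H-3g^2-g'^2)c_{WW}+3g'^2(4\la_H-g_Z^2)(g'^2c_{BB}+g^2c_{WB}),\notag\\
\dot c_{GG}={}&(12\la_H-\gamma)c_{GG},\qquad\dot c_{BB}=(12\la_H-\gamma+2g'^2)c_{BB}+3g^2c_{WB},\notag\\
\dot c_{WW}={}&(12\la_H-\gamma+2g^2)c_{WW}+g'^2c_{WB}-15gC_W,\notag\\
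\dot c_{WB}={}&(4\la_H+\f92g^2-\f12g'^2)c_{WB}+2g^2c_{WW}+2g'^2c_{BB}+3gC_W .
\end{align}
Here $gC_W=-Nu/[180(4\pi)^2M^2]$ is the one-loop coefficient of $W^3$~\cite{HLM}, in the sign convention of Ref.~\cite{RGE}.

Substituting Eqs.~(\ref{eq:exp})--(\ref{eq:warsaw}) and (\ref{eq:main}), with $dL/d\ln\mu=-2$, we find that all seven equations hold identically in the couplings and in $(m,n,Y)$. For instance, both sides of the first one equal $N/[(4\pi)^2M^2]$ times
\begin{equation}
q\left(\f23\la_H+\f14g^2-\f5{36}g'^2\right)+\f5{18}g'^2\la^2+\f1{24}g'^2u+u'\left(\f1{10}\la_H+\f3{80}g^2+\f1{144}g'^2\right).
\end{equation}

Three known results test the constants.

(i) For a real singlet at $\mu=M$, Eq.~(\ref{eq:R}) gives
\begin{equation}
c_T=-\frac{11g'^2\la^2}{96(4\pi)^4M^2},\qquad4c_{WB}+c_W+c_B=\frac{11\la^2}{216(4\pi)^4M^2}.
\end{equation}
These are the combinations that enter $T$ and $S$. They agree with Eq.~(5.13) of Ref.~\cite{HMS}, where the second is called $c_W+c_B$.

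(ii) For a real $(8,1,0)$ field with $V_\Phi=\f14g_s^2G_{4S}(\Phi^\alpha\Phi^\alpha)^2$, one has $\kappa_0=10g_s^2G_{4S}$. The $O(\alpha_s)$ relative correction to $c_{GG}$ is then $(\f{33}4+\f52G_{4S})\alpha_s/\pi$, as in Ref.~\cite{BP}.

(iii) The scalar-scalar-vector function $f_{SSV}(x,y,0)$ of Ref.~\cite{Martin} equals $M^4(-3L^2+14L-19)$ at $x=y=M^2$, and $\partial_x^2\partial_yf_{SSV}=3/M^2$ there. These values reproduce $r_6$ and the term $g^2\la q$ in $R_6$.

The other constants have not been compared with an independent calculation in the literature.

\section{Some Phenomenological Examples\label{sec:ex}}

We set $\mu=M$ and discuss the coefficients at that scale. A two-loop prediction for an observable also needs the one-loop EFT matrix elements and, in general, the fermionic operators. We therefore attempt no fit.

\subsection{Charged singlets}

Consider a $(1,1,Y)$ scalar, such as either field of the Zee-Babu model with its leptonic couplings and its couplings to the other field neglected. The diphoton coefficient $c_{\gamma\gamma}=c_{WW}+c_{BB}-c_{WB}$ is
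\begin{equation}
c_{\gamma\gamma}=\frac{Y^2}{12(4\pi)^2M^2}\left[\la+\frac{\la(\kappa_0-\la+9g'^2Y^2)+\f54g'^4Y^2}{(4\pi)^2}\right].
\end{equation}
The operator $\cO_{WB}$ is absent at one loop, and now has $c_{WB}^{(2)}=\f1{144}(4\la^2-2g'^2Y^2\la-g'^4Y^2)$.

\subsection{Electroweak multiplets}

The coupling $\la'$ is constrained mainly by the $T$ parameter~\cite{CH}. For $g'\to0$, the one-loop value of $C_{HD}$ is multiplied by
\begin{equation}
1+\frac{2\la+\kappa_0-\f73\la_H+10g_s^2C_m+(10C-\f{155}8)g^2}{(4\pi)^2}.
\label{eq:KT}
\end{equation}
With $g^2=0.42$, the $SU(2)_L$ term is $-3\%$ for a doublet, $+11\%$ for a quintet and $+27\%$ for a septet.

If $\la$ and $\la'$ vanish at $\mu=M$, gauge interactions still couple the Higgs field to pairs of field strengths. For $Y=0$ and no colour,
\begin{equation}
c_{WW}^{(2)}=\f{150C-73}{4320}\,g^4C,\qquad c_{BB}^{(2)}=-\f1{288}\,g^4C,\qquad c_{WB}^{(2)}=\f{77}{10800}\,g^4C .
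\end{equation}

\subsection{Coloured scalars}

For the coloured scalars of radiative neutrino mass models considered in Ref.~\cite{CH}, gluon exchange gives the relative corrections
\begin{equation}
\frac{\alpha_s}{4\pi}\times
\begin{cases}
5C_m&\text{for }c_6,\\
10C_m&\text{for }c_H,\ c_T,\ c_R,\\
9C_m&\text{for }c_{WW},\ c_{BB},\ c_{WB},\\
9C_m+6&\text{for }c_{GG}.
\end{cases}
\end{equation}
The last line is the known correction to the Higgs-gluon coupling~\cite{BDV,BP}. With $\alpha_s=0.1$, $c_T$ increases by $11\%$ for a triplet, $24\%$ for an octet and $27\%$ for a sextet.

\section{Summary\label{sec:sum}}

We have matched a scalar of arbitrary SM quantum numbers and conserved particle number onto the bosonic dimension-6 Higgs operators at two loops. All graphs with Higgs and gauge boson lines are included. They reduce to a short list of Beta-function moments, and the self-interactions of the scalar enter only through $\kappa_0$ and $\kappa_1$.

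Eqs.~(\ref{eq:main})--(\ref{eq:R}), together with Eq.~(\ref{eq:warsaw}), give the two-loop values of $C_H$, $C_{H\Box}$, $C_{HD}$, $C_{HG}$, $C_{HW}$, $C_{HB}$ and $C_{HWB}$. The fermionic operators, the operators with three field strengths, and the accidental couplings of special representations remain to be treated at this order.

\end{document}
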